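\documentclass[11pt,oneside]{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{section}{chapter}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Split}{\mathtt{Split}}
\newcommand{\Gen}{\mathtt{Generator}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\LARGE Parametrizing varieties and trivializing algebras\\[4pt]
over towers of number fields}
\vskip0.6cm
Claude. Autonomous unpublished manuscript
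\vskip1.2cm
{\bf Abstract}
\end{center}

The Lie algebra method reduces the parametrization of Del Pezzo surfaces of degrees 8 and 9 to finding an isomorphism between a given algebra and a matrix algebra $M_n(K)$. Let $n$ be a fixed power of a prime $p$, and let $K$ be any number field built from $\Q$ by cyclic extensions of degree $p$ and by $p$-th roots. We find the isomorphism in deterministic polynomial time with oracles for factoring. The field is a part of the input, and neither its degree nor its discriminant is bounded. Hence conics and Del Pezzo surfaces of degree 8 (for $p=2$) and of degree 9 (for $p=3$) can be parametrized over these fields within the same bound. The proof uses the recently established zero-free half-plane for Dedekind zeta functions. We also show that the underlying descent exists only for such towers.

Over the rationals we treat all $n$ at once, in time $\exp O(n^{3/2}\sqrt{\log n})$ times a polynomial in the size of the input.

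\tableofcontents

\chapter{Introduction}

A variety which can be parametrized over the algebraic closure need not have a parametrization over its field of definition $K$, and when it has one, this may be hard to find. The simplest example is the conic
\[
 x_1^2+x_2^2=bx_0^2,\qquad b\in K^*.
\]
One point with coordinates in $K$ is enough to parametrize it, and the Hasse principle decides whether there is such a point as soon as $b$ is factored. For $K=\Q$ the factorization also suffices for finding the point quickly, by lattice reduction. Now take
\[
 K=\Q\Bigl(\sqrt{2+\sqrt{2+\dots+\sqrt2}}\,\Bigr)
\]
with $h$ square roots. The decision is as easy as before. But lattice reduction lowers the norm of $b$ only to a bound which is at least exponential in the degree $2^h$, and the remaining search is too long.

The same difficulty arises for surfaces. In the thesis of P\'\i lnikov\'a~\cite{Pil} and in~\cite{GHPS,GPS}, the parametrization of Del Pezzo surfaces of degrees 8 and 9 is reduced to {\em trivializing} a central simple algebra, i.e.~to finding an isomorphism with $M_n(K)$. The thesis does this over number fields for $n\le4$ by solving norm equations, without a bound for the running time.

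Since the case $M_2(\Q)$ is already as hard as factoring squarefree integers~\cite{Ron}, later work counts time with factoring given for free, and so do we. Ivanyos, R\'onyai and Schicho~\cite{IRS} obtained polynomial time when $n$, the degree of $K$ and the discriminant of $K$ are all bounded; see also~\cite{CFOSS,ILR}. Their algorithm is exponential in $n$, in the degree and in the logarithm of the discriminant. The bound on the discriminant was removed for quaternion algebras over quadratic fields~\cite{Fis,Kut,CKMZ}. The general problem was reduced to computing $S$-units by Kutas and Montessinos~\cite{KM}. Under the generalized Riemann hypothesis this gives a polynomial quantum algorithm, but the known classical algorithms for $S$-units are subexponential~\cite{BPW}. As far as we know, no classical polynomial bound was available for any family of fields of unbounded degree, even for conics. For $n=3$ we know of none for any infinite family of fields.

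Here we remove the bounds on both the degree and the discriminant for towers. {\em If $n$ is a fixed power of a prime $p$, and $K$ arises from a fixed number field by any number of cyclic extensions of degree $p$ and adjunctions of $p$-th roots, then an algebra of degree $n$ over $K$ can be trivialized in polynomial time} (Theorem~\ref{thm:main}). For $p=2$ this covers every field of constructible numbers, in particular the multiquadratic fields, the cyclotomic fields of $2$-power conductor and the field in our example. For $p=3$ it covers all towers of cyclic and pure cubic extensions. The parametrization algorithms follow (Theorem~\ref{thm:dP}). The bound on $n$ can be dropped if the algebra comes with a maximal subfield which is again a tower (Corollary~\ref{cor:large}). Over $\Q$ we give an algorithm for arbitrary $n$ whose running time is $\exp O(n^{3/2}\sqrt{\log n})$ times a polynomial (Theorem~\ref{thm:Q}). The methods of~\cite{IRS,ILR} enumerate the short vectors in a lattice of rank $n^2$, for which the best known bounds are exponential in $n^2$.

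One would like to have polynomial time for all $n$ and all number fields. We do not prove this. We do show that towers are exactly the extensions for which our kind of descent to the ground field exists (Theorem~\ref{thm:limit}).

The method is the following. Let $E|k$ be one step of the tower, with Galois group generated by $\sigma$. Since $\sigma-1$ is nilpotent modulo $p$, an algebra of degree $p$ over $E$ can be trivialized by treating $p$ algebras of larger degree over $k$. By the theorem of Merkurjev and Suslin these decompose into cyclic algebras of degree $p$. The factors are usually not split, so we rewrite them with a common cyclic subfield. The main point is to do this with a {\em bounded} number of recursive calls, using a list of elements of $k$ which is computed once and serves for all algebras. Lattice reduction before and after each call prevents the numbers from growing. As the height of the tower is logarithmic in its degree, the total time is polynomial.

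Several of the ingredients have a history. Descent through one quadratic extension is the method of~\cite{Fis,Kut}. Kutas observed that a second step would follow from algorithms for quadratic forms in four and six variables over quadratic fields. Division of ideal classes by $\sigma-1$ with the help of norm equations goes back to Gauss; see Lagarias~\cite{Lag} for its complexity and Gras~\cite{Gra} for extensions of degree $p$. Simon~\cite{Sim} used it for quadratic forms over $\Q$. The existence statement behind our change of the cyclic subfield is due to Tate~\cite{Tat}. A recursion over subfields is also used for units of multiquadratic fields in~\cite{BBV}.

We need small primes with prescribed Frobenius elements, and obtain them from the zero-free half-plane in the preprint of Cureton and Thorner~\cite{CT}. This is its only use. The generalized Riemann hypothesis would serve equally well, and Chapter~\ref{ch:other} needs neither. The exponents in our bounds are large, and the algorithms have not been implemented.

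\vskip0.7cm
\begin{center}
{\bf Notation and terminology}
\end{center}

All algorithms are {\em ff-algorithms} in the sense of~\cite{IRS}. They are deterministic and may call oracles for factoring integers and polynomials over finite fields, a call costing the length of its input. Number fields and algebras are given by structure constants. The {\em size} of an object is the number of bits describing it, and the size of the input always includes the size of the field.

We fix a prime $p$, a primitive $p$-th root of unity $\zeta$ and a number field $k_0$; the main case is $k_0=\Q$. Except in Corollary~\ref{cor:large} and Chapter~\ref{ch:other} we also fix a power $n$ of $p$. A quantity is {\em bounded} if it is bounded in terms of $p$, $k_0$ and $n$.

A field extension is a {\em $p$-tower} if it is a succession of finitely many (possibly no) cyclic extensions of degree $p$. Equivalently, the Galois group of its normal closure is a $p$-group. A number field $K$, given as an extension of $k_0$, is {\em admissible} if $K(\zeta)|k_0(\zeta)$ is a $p$-tower. An admissible field remains admissible after a cyclic extension of degree $p$ or the adjunction of a $p$-th root.

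For a number field $k$ we denote by $\Delta_k$ the absolute value of the discriminant and by $\mathcal O_k$ the ring of integers. A {\em prime} $v$ is always a finite prime, with completion $k_v$ and absolute norm $Nv$. The degree of a central simple algebra $A$ is the square root of its dimension, and $A_E=A\otimes_kE$.

\chapter{Preliminaries}

In this chapter we put known facts into the algorithmic form which we need. All fields have characteristic zero, and all algebras are central simple of bounded degree.

\section{Central simple algebras}\label{se:csa}

A {\em trivialization} of an algebra $A$ of degree $m$ over $k$ is an isomorphism $A\to M_m(k)$ or, what is the same, an $A$-module of dimension $m$. If it exists, $A$ is {\em split}. We write $A\approx B$ if a trivialization of $A\otimes B^{\op}$ {\em has been computed}.

The algebra $A\otimes A^{\op}$ is trivialized by the module $A$. Trivializations can be dualized and tensored. If $V$ trivializes $A\otimes B$ and $W$ trivializes $B$, then $\Hom_B(W,V)$ trivializes $A$. So $\approx$ is an equivalence relation compatible with tensor products and field extensions, and every deduction of this kind is linear algebra in bounded dimension.

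A nonzero polynomial of bounded degree in boundedly many variables is nonzero at some point with bounded integer coordinates. We refer to looking for such a point as a {\em bounded search}.

\begin{lem}\label{le:gcd}
Let $A$ be split of degree $m$. From nonzero $A$-modules of bounded dimensions $mr$ and $ms$ one computes a module of dimension $m\gcd(r,s)$ in polynomial time.
\end{lem}

\begin{proof}
If $r\le s$, there is an injective homomorphism from the first module to the second. A bounded search in the space of homomorphisms finds one. Its cokernel has dimension $m(s-r)$, and we continue as in the Euclidean algorithm.
\end{proof}

If $\zeta\in k$ and $a,b\in k^*$, the {\em symbol} $(a,b)$ is the algebra with generators $x,y$ and relations $x^p=a$, $y^p=b$, $yx=\zeta xy$. If $a$ is a $p$-th power, a primitive idempotent of $k[x]$ generates a left ideal which trivializes $(a,b)$. Otherwise $E=k(x)$ is a field, and trivializing $(a,b)$ is equivalent to solving
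\[
 N_{E|k}(c)=b.
\]
Indeed, a trivialization $V$ has dimension one over $E$, and if $yw=cw$ with $0\ne w\in V$, then $N(c)=b$. Conversely, if $N(c)=b$, then $\frac1p\sum_{i<p}(c^{-1}y)^i$ is a primitive idempotent. The same holds for cyclic algebras of any degree.

For an automorphism $\sigma$ of the center of $B$, let ${}^\sigma B$ be the algebra obtained by applying $\sigma$ to the structure constants. The next lemma is the classical construction of generalized cyclic algebras, cf.~\cite{JacD}.

\begin{lem}\label{le:descent}
Let $E|k$ be cyclic of degree $p$ with generator $\sigma$, and let $B$ be an algebra of degree $m$ over $E$ with ${}^\sigma B\approx B$. Then one constructs an algebra $D$ of degree $pm$ over $k$ with $D_E\approx B$. For number fields this takes polynomial time.
\end{lem}

\begin{proof}
We have a $({}^\sigma B,B)$-bimodule of dimension $m^2$. It is free of rank one over $B$, and a bounded search finds a generator $w$. The rule $xw=w\psi(x)$ defines an isomorphism $\psi\colon{}^\sigma B\to B$, and hence a ring automorphism $\varphi$ of $B$ which extends $\sigma$.

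By the Noether--Skolem theorem $\varphi^p$ is the conjugation by a unit $u$, which we find by linear algebra. The element $\varphi(u)$ induces the same conjugation, so $\varphi(u)=\lambda u$ with $\lambda\in E^*$. From $\varphi^p(u)=u$ we get $N(\lambda)=1$. By Hilbert's Theorem~90 the linear equation $\lambda\sigma(c)=c$ has a nonzero solution. After replacing $u$ by $cu$ we have $\varphi(u)=u$. Put
\[
 D=\bigoplus_{i=0}^{p-1}Bz^i,\qquad zx=\varphi(x)z\ \ (x\in B),\qquad z^p=u.
\]
The summands are pairwise nonisomorphic simple $B$-bimodules, so every nonzero ideal contains a unit $z^i$. The centralizer of $E$ is $B$, so the center is $k$. Finally, $D$ is a $(D_E,B)$-bimodule, with $E$ acting from the right, of dimension $pm^2$ over $E$. It trivializes $D_E\otimes B^{\op}$.
\end{proof}

\section{Uniform formulas}

An existence theorem which is valid over all fields gives an algorithm, by the usual argument with generic points.

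\begin{lem}\label{le:uniform}
Let $Y,Z_1,Z_2,\dots$ be locally closed subsets of affine spaces over a fixed number field $k_1$, with morphisms $Z_i\to Y$. Suppose that for every field $k\supseteq k_1$, every point of $Y(k)$ lifts to some $Z_i(k)$. Then there is an algorithm which finds such a lift, where $i$ and the number of field operations and zero tests are bounded independently of $k$ and of the point.
\end{lem}

\begin{proof}
The generic point of an irreducible component of $Y$ lifts to some $Z_i$ over the function field. The lift is a tuple of rational functions, and it defines a section over a nonempty open subset of $Y$. We repeat this on the closed complement. By Noetherian induction $Y$ is a finite union of locally closed subsets, each with a section. The algorithm stores this finite table, determines the subset containing the given point and evaluates the section.
\end{proof}

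\begin{thm}[Merkurjev--Suslin]\label{thm:MS}
Let $k$ be any field containing $\zeta$. If $D^{\otimes p}$ is split, then $D$ is Brauer equivalent to a tensor product of symbols.
\end{thm}

\begin{proof}
See~\cite{GS}, Chapter~8.
\end{proof}

\begin{cor}\label{cor:formulas}
Over number fields $k$ containing $\zeta$, the following can be computed in polynomial time:
\begin{enumerate}
\item[(i)] $(a,b)\otimes(a,c)\approx(a,bc)$ and $(a,b)\otimes(c,b)\approx(ac,b)$;
\item[(ii)] $D^{\otimes m}\approx k$, where $m$ is the degree of $D$;
\item[(iii)] from a trivialization of $D^{\otimes p}$, symbols with $D\approx\bigotimes_{i=1}^r(a_i,b_i)$, where $r$ is bounded.
\end{enumerate}
\end{cor}

\begin{proof}
We use Lemma~\ref{le:uniform} over $\Q(\zeta)$. For (iii), let $Y$ consist of the structure constants and the unit of an algebra $D$ of degree $m$, together with a trivialization of $D^{\otimes p}$. Being central simple is the open condition that $D\otimes D^{\op}\to\End(D)$ is invertible. A point of $Z_r$ is a point of $Y$ together with $r$ symbols and a trivialization of $D\otimes\bigotimes_i(a_i,b_i)^{\op}$. The hypothesis of the lemma is Theorem~\ref{thm:MS}. In the same way (i) and (ii) follow from the corresponding identities in the Brauer group.
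\end{proof}

\section{Number fields}\label{se:nf}

The following tasks take polynomial time: computing rings of integers, factoring ideals, solving simultaneous congruences, factoring polynomials over number fields, approximating complex embeddings~\cite{Len,Coh}, and computing maximal orders~\cite{IR}.

For a lattice of rank $m$, the LLL algorithm~\cite{LLL} finds a {\em reduced basis} $b_1,\dots,b_m$ with
\begin{equation}\label{eq:LLL}
 \|b_1\|\cdots\|b_m\|\le2^{m^2}\cdot\text{covolume}.
\end{equation}
If the quadratic form is not rational, we first approximate it within a factor of $2$. Polynomial precision suffices for all forms below, since the logarithms of their largest Gram entries and of their determinants are polynomially bounded. By Cramer's rule and~(\ref{eq:LLL}), the coordinates of a vector $w=\sum\alpha_ib_i$ satisfy
\begin{equation}\label{eq:coord}
 |\alpha_i|\le2^{m^2}\|w\|/\|b_i\|.
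\end{equation}

We always represent a number field $k$ by a reduced basis of $\mathcal O_k$ for the form $\sum_\tau|\tau x|^2$, where $\tau$ runs through the embeddings into $\CC$. The covolume is $\Delta_k^{1/2}$, nonzero integers have length at least $1$, and $[k:\Q]=O(1+\log\Delta_k)$. So the multiplication table has size polynomial in $\log\Delta_k$. An integer whose conjugates are at most $H$ in absolute value has size polynomial in $\log\Delta_k$ and $\log H$.

Let $\zeta\in k$ and let $v$ be a prime with prime ideal $\mf p$. The $\FF_p$-space $k_v^*/k_v^{*p}$ has dimension at least $2$. The Hilbert symbol $(\cdot,\cdot)_v$ is a nondegenerate pairing on it, and it is trivial on pairs of units if $v\nmid p$. We put
\[
 \mathcal N_v(a)=\{b\in k_v^*/k_v^{*p}\mid(a,b)_v=1\}.
\]
This is the group of norms from $k_v(\sqrt[p]a)$. If $k$ is totally complex, then $\prod_v(a,b)_v=1$, and $(a,b)$ is split if and only if all $(a,b)_v$ are trivial. For these facts and for class field theory see~\cite{Neu}.

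By Hensel's lemma $k_v^*/k_v^{*p}$ is the quotient of $\Z\times(\mathcal O_k/\mf p^{2v(p)+1})^*$ by the $p$-th powers. Therefore we can compute a basis, consisting of elements of $k$, and coordinates in this space in polynomial time (cf.~\cite{Coh}, \S4.2). Logarithms in the residue field are needed only modulo $p$. Doing the same in $k(\sqrt[p]a)$ and taking norms, we compute $\mathcal N_v(a)$.

\begin{thm}[Cureton--Thorner]\label{thm:CT}
There is an absolute constant $\theta<1$ such that the Dedekind zeta function of a number field has no zeros with $\mathrm{Re}\,s>\theta$.
\end{thm}

\begin{proof}
See~\cite{CT}, Theorem~1.1.
\end{proof}

The effective Chebotarev theorem which follows from this is worked out in~\cite{FSW}. We need only a crude form.

\begin{lem}\label{le:cheb}
There is an absolute constant $C_0$ with the following property. Let $M|k$ be an abelian extension of number fields of degree $g$, let $S$ be a finite set of primes of $k$ containing the ramified ones, and put $\lambda=g(2+\log\Delta_k+\sum_{v\in S}\log Nv)$. Then every element of $\Gal(M|k)$ is the Frobenius element of a prime outside $S$ of norm at most $\lambda^{C_0}$.
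\end{lem}

\begin{proof}
At a prime $w$ with ramification index $e$, the exponent of the different is at most $e-1+w(e)$. This gives $\log\Delta_M=O(\lambda^2)$. We may assume $\theta\ge1/2$ and put $\theta'=(1+\theta)/2$. The zeta function of $M$ is the product of the Hecke series $L(s,\chi)$ for the characters $\chi$ of $\Gal(M|k)$, so these have no zeros with $\mathrm{Re}\,s>\theta$. The partial fraction expansion (\cite{LO}, \S5) then gives $L'/L=O(\lambda^2\log(|s|+2))$ on the line $\mathrm{Re}\,s=\theta'$. Moving the integral of $-(L'/L)x^ss^{-2}$ to this line, we get
\[
 \sum_{Nv^i\le x}\chi(v)^i\,\log Nv\,\log\frac{x}{Nv^i}=\delta_\chi x+O(\lambda^2x^{\theta'}),
\]
where $\delta_\chi$ is $1$ for the trivial character and $0$ otherwise. The terms with $i\ge2$ or $v\in S$ contribute $O(\lambda x^{1/2}\log^2x)$. By orthogonality, the primes outside $S$ with a given Frobenius element have total weight $x/g+O(\lambda^2x^{\theta'})$. This is positive for $x=\lambda^{C_0}$.
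\end{proof}

\chapter{Del Pezzo surfaces of degrees 8 and 9}

Here we check that the reduction of~\cite{Pil} from varieties to algebras takes polynomial time when the number field $K$ varies. The algebras are treated in the next chapter.

The variety $X\subset\PP^N$ is anticanonically embedded and given by a basis of the quadrics in its ideal. Its Lie algebra $\mf g$ consists of the matrices of trace zero whose infinitesimal action preserves the span of these quadrics (\cite{Pil}, Section~3.2). For an algebra $A$ we denote by $A^0$ the Lie algebra of the elements of reduced trace zero. There are three cases (see~\cite{Pil}, Chapters~4 and~5, and~\cite{Poo}, \S9.4):
\begin{enumerate}
\item[(a)] $X$ is a twist of $\PP^{n-1}$. It is the Severi--Brauer variety of an algebra $A$ of degree $n$ over $K$. For $n=3$ these are the Del Pezzo surfaces of degree~9.
\item[(b)] $X$ is a twist of $\PP^1\times\PP^1$. It is the Weil restriction of the conic of a quaternion algebra $A$ over $K'$, where $K'$ is a quadratic extension of $K$ or $K\times K$.
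\item[(c)] $X$ is a twist of the blowup of the plane in a point. It is projectively equivalent over $K$ to the standard one.
\end{enumerate}
In the first two cases $\mf g\cong A^0$, and $X$ has a $K$-rational point if and only if $A$ is split. The Lie algebra determines $A$ up to isomorphism and antiisomorphism (\cite{JacL}, Chapter~X), so any $A$ with $A^0\cong\mf g$ can be used.

\begin{lem}\label{le:geom}
In cases (a) and (b) one computes $A$ and an isomorphism $A^0\to\mf g$ in polynomial time, and from a trivialization of $A$ a parametrization of $X$. In case (c) one computes a parametrization in polynomial time.
\end{lem}

\begin{proof}
In each case the possible systems of quadrics form one orbit under changes of coordinates and changes of the basis of quadrics. This is a locally closed set $Y$ over $\Q$. We apply Lemma~\ref{le:uniform}. In case (c), a lift is a projective equivalence with the standard surface. In cases (a) and (b), a lift consists of the structure constants of $K'$ and $A$ and of a Lie algebra isomorphism $A^0\to\mf g$.

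Now let $A$ be identified with a matrix algebra, with matrix units $e_{ij}$. The vectors in $K^{N+1}$ killed by the strictly upper triangular matrices form a line $Kv$. In case (a), the module $\overline K^{N+1}$ is the $n$-th symmetric power of the standard module or of its dual. Composing with $x\mapsto-x^t$ if $e_{21}v=0$, we may assume the former. Then $X$ consists of the $n$-th powers, $v=e_1^n$, and
\[
 (t_2,\dots,t_n)\mapsto\exp\Bigl(\sum_{i\ge2}t_ie_{i1}\Bigr)v=\Bigl(e_1+\sum_{i\ge2}t_ie_i\Bigr)^n
\]
is an open embedding of the affine space into $X$, defined over $K$. In case (b) we take $t\mapsto\exp(te_{21})v$ for $t\in K'\cong K^2$. Over $\overline K$ this is the open embedding $(t',t'')\mapsto(e_1+t'e_2)^2\otimes(e_1+t''e_2)^2$.
\end{proof}

\begin{thm}\label{thm:dP}
Given an admissible field $K$ and a variety $X$ over $K$, one decides in polynomial time whether $X$ has a parametrization over $K$, and finds one if so, in each of the following cases:
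\begin{enumerate}
\item[(i)] $p=2$ and $X$ is a conic or a Del Pezzo surface of degree $8$;
\item[(ii)] $p=3$ and $X$ is a Del Pezzo surface of degree $9$;
\item[(iii)] $X$ is a Severi--Brauer variety of dimension $n-1$, for a fixed power $n$ of $p$.
\end{enumerate}
\end{thm}

\begin{proof}
We combine Lemma~\ref{le:geom} with Theorem~\ref{thm:main} below. For $p=2$, a quadratic extension $K'$ of $K$ is again admissible. If $K'=K\times K$, we have two algebras over $K$.
\end{proof}

\chapter{Trivializing algebras over towers}

This chapter is devoted to the following theorem.

\begin{thm}\label{thm:main}
Fix a prime $p$, a power $n$ of $p$ and a number field $k_0$. There is a polynomial time ff-algorithm which, given an admissible field $K$ and a central simple algebra $A$ of degree $n$ over $K$, decides whether $A\cong M_n(K)$ and finds an isomorphism if there is one.
\end{thm}

We may assume that $A$ is split. For an arbitrary $A$ we run the algorithm, stop it if a step fails or the time bound is exceeded, and verify the output.

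\section{Reducing the size}

We need three lemmata which replace an object by an equivalent one whose size does not depend on how the original was obtained. Here $k$ is a number field of degree $m$.

\begin{lem}\label{le:redIdeal}
The following can be done in polynomial time.
\begin{enumerate}
\item[(i)] For a fractional ideal $\mf a$, find $y\in k^*$ such that $y\mf a$ is integral of norm at most $2^{m^2}\Delta_k^{1/2}$.
\item[(ii)] For $x\in k^*$, write $(x)=\mf c\mf b^p$ with $\mf c$ integral and free of $p$-th powers, and find $y\in k^*$ such that the size of $xy^p$ is polynomial in $\log\Delta_k$ and $\log N\mf c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we take the shortest vector of a reduced basis of $\mf a^{-1}$. For (ii) we do the same in $\mf b^{-1}$ with the form $\|y\|^2=\sum_\tau|\tau x|^{2/p}|\tau y|^2$. The covolume is $\Delta_k^{1/2}(N\mf c)^{1/p}$, so~(\ref{eq:LLL}) bounds $\|y\|$. The element $xy^p$ lies in $\mf c$, and its conjugates are at most $\|y\|^p$ in absolute value.
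\end{proof}

\begin{lem}\label{le:redModule}
Let $A$ be an algebra of any degree over $k$, and let $s$ be the size of $k$ and $A$. From a trivialization of $A$ one computes in polynomial time a trivialization of size $s^{O(1)}$.
\end{lem}

\begin{proof}
Regard $A$ as a $\Q$-algebra, and scale its basis $x_1,\dots,x_r$ so that the structure constants are integers. We declare this basis orthonormal. The left multiplications by the $x_i$ have operator norm at most some $H\ge1$ with $\log H=s^{O(1)}$.

Let $V$ be the given module and $0\ne w\in V$. We give $V$ the quotient norm for the surjection $A\to V$, $x\mapsto xw$. The $x_i$ act on $V$ with norm at most $H$, and they preserve the lattice $\sum\Z x_iw$. Let $w_1,\dots,w_q$ be an LLL-reduced basis of this lattice, with Gram--Schmidt vectors $w_i^*$. Then $\|w_j\|\le2^q\|w_i^*\|$ for $j\le i$. Hence a lattice vector outside the span of $w_1,\dots,w_i$ has length at least $2^{-q}\|w_{i+1}\|$.

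Since $V$ is simple, this span is not a submodule for $0<i<q$. So some $x_lw_j$ with $j\le i$ lies outside it, and
\[
 \|w_{i+1}\|\le2^qH\max_{j\le i}\|w_j\|.
\]
It follows that $2^{-q}\le\|w_j\|/\|w_1\|\le(2^qH)^q$ for all $j$. By~(\ref{eq:coord}), the integer matrices of the $x_i$ in this basis have size $s^{O(1)}$. It remains to choose a $k$-basis of $V$ among the $w_j$.
\end{proof}

The next lemma uses the lattice of~\cite{IRS}, without the search which follows there.

\begin{lem}\label{le:redAlgebra}
Let $k$ be totally complex and $A\cong M_p(k)$. In polynomial time one finds either a trivialization of $A$, or a basis of $A$ whose structure constants have size polynomial in $\log\Delta_k$.
\end{lem}

\begin{proof}
A bounded search gives $x\in A$ with a separable reduced characteristic polynomial $f$. Let $\alpha$ be a root and $f(t)=(t-\alpha)g(t)$. Then $g(x)$ has rank one, so it yields a trivialization $\rho$ of $A_{k(\alpha)}$. From each conjugate pair of embeddings of $k$ we choose one, $\tau$, and extend it to $k(\alpha)$. This identifies $A\otimes_\Q\R$ with $M_p(\CC)^{m/2}$. Put
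\[
 \|y\|^2=2\sum_\tau\|\tau\rho(y)\|_F^2,
\]
where $\|\cdot\|_F$ is the Frobenius norm. Then $\|yz\|\le\|y\|\,\|z\|$. The form $\mathrm{Tr}_{k|\Q}\mathrm{Trd}(yz)$ is the scalar product of $y$ with the conjugate transpose of $z$. Since conjugate transposition is an isometry, the squared covolume of an order is the absolute value of the determinant of this form. A maximal order $\Lambda$ is locally a full matrix ring, so its covolume is $\Delta_k^{p^2/2}$.

Let $x_1,\dots,x_r$ be a reduced basis of $\Lambda$. If some $x_i$ is a zero divisor, then $Ax_i$ has dimension $pt$ with $0<t<p$, and Lemma~\ref{le:gcd} applied to $Ax_i$ and $A$ gives a trivialization. Otherwise each $N_{k|\Q}\mathrm{Nrd}(x_i)$ is a nonzero integer, so $\|x_i\|\ge1$. Then~(\ref{eq:LLL}) gives $\|x_i\|\le2^{r^2}\Delta_k^{p^2/2}$. By~(\ref{eq:coord}), the coordinates of $x_ix_j$, and of $\omega x_j$ for $\omega$ in the basis of $\mathcal O_k$, have size polynomial in $\log\Delta_k$. We choose a $k$-basis of $A$ among the $x_i$.
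\end{proof}

\section{The tower and the auxiliary primes}\label{se:tower}

Let $\ell\ge2$ be the size of the input. Put $\mu=\zeta$ for odd $p$ and $\mu=\sqrt{-1}$ for $p=2$. Then there is a chain
\[
 k_0(\mu)=F_0\subset F_1\subset\dots\subset F_h=F=K(\mu),\qquad F_j=F_{j-1}\bigl(\sqrt[p]{d_j}\bigr),
\]
of totally complex fields with steps of degree $p$, and $h=O(\log\ell)$. We compute it from the top. A nontrivial $p$-tower over $F_0$ has an automorphism of order $p$, because a proper subgroup of a $p$-group is smaller than its normalizer. We find one by factoring polynomials, and its fixed field is again a $p$-tower. For $d_j$ we take the $p$-th power of a nonzero Lagrange resolvent of a basis element. All the discriminants divide $\Delta_F$, so in reduced bases these data have size $\ell^{O(1)}$.

Let $T_0$ be a fixed finite set of rational primes such that the primes above it generate the class group of $F_0$. Let $T$ consist of $T_0$, the prime divisors of $p\Delta_F$, and all primes up to $\ell^C$. The constant $C$ will be chosen in a moment. In any number field, $T$ also denotes the set of primes above $T$.

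We have to distinguish two kinds of polynomial bounds. An object is {\em small} if its size is at most $\ell^c$, with a bounded $c$ which {\em does not depend on $C$}. A set of primes is small if the product of their norms is small. The input and the tower are small. Every object which we call small below is computed by boundedly many polynomial time steps, not involving $T$, from the input, the tower, and objects reduced by Lemma~\ref{le:redIdeal}(i), \ref{le:redModule} or~\ref{le:redAlgebra}. (Lemma~\ref{le:redModule} is applied to algebras which are already small.) So one exponent $c$ serves for all of them, at all levels. Having fixed it, we choose $C$ by Lemma~\ref{le:cheb} so that the following holds.

\begin{enumerate}
\item[($\ast$)] Let $k$ be $K$ or one of the $F_j$, let $S$ be a small set of primes of $k$, and let $M|k$ be abelian of degree at most $p^3$ and unramified at the primes outside $S$. Then every element of $\Gal(M|k)$ is the Frobenius element of a prime in $T\setminus S$.
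\end{enumerate}

Let $\Div k$ be the free abelian group on the primes of $k$ {\em outside} $T$, and let $\dv\colon k^*\to\Div k$ be the divisor map. Congruences of divisors are always modulo $p$. We put
\[
 U(k)=\{x\in k^*/k^{*p}\mid\dv x\equiv0\}.
\]

\begin{lem}\label{le:onto}
For every $\mf a\in\Div F_j$ there is $x\in F_j^*$ with $\dv x\equiv\mf a$.
\end{lem}

\begin{proof}
Otherwise class field theory gives an unramified cyclic extension of degree $p$ in which all primes in $T$ split. This contradicts~($\ast$).
\end{proof}

For every level $j$ we shall construct three things:
\begin{itemize}
\item a procedure $\Split_j$, which trivializes a split algebra of degree $p$ over $F_j$;
\item a procedure $\Gen_j$, which finds an element $x$ as in Lemma~\ref{le:onto};
\item a stored list of generators of $U(F_j)$, of total size $\ell^{O(1)}$.
\end{itemize}

The field $F_0$ is fixed. So Lemma~\ref{le:redAlgebra} reduces $\Split_0$ to a finite table. The ring of $T_0$-integers of $F_0$ is a principal ideal domain, and Lemma~\ref{le:redIdeal}(i) reduces finding a generator of an ideal in it to a finite table as well. This gives $\Gen_0$. The group $U(F_0)$ is generated by the $T$-units, hence by fixed generators of the group of $T_0$-units together with generators of the primes in $T\setminus T_0$.

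\section{Elements with a given divisor}

In this section $E=F_j$, $k=F_{j-1}$, $\sigma$ generates $\Gal(E|k)$, and $N=N_{E|k}$. We assume that level $j-1$ has been constructed. The extension is unramified outside $T$, so we regard $\Div k$ as a subgroup of $\Div E$, on which $N$ is the multiplication by $p$. Looking at the split and the inert primes separately, one sees that the kernel of $N$ on $\Div E$ is $(\sigma-1)\Div E$. Further,
\begin{equation}\label{eq:nilp}
 (\sigma-1)^{p-1}=1+\sigma+\dots+\sigma^{p-1},\qquad(\sigma-1)^p=0\qquad\text{in }\FF_p[\Gal(E|k)].
\end{equation}

\begin{lem}\label{le:step}
Let $\mf a\in\Div E$ and $u\in k^*$ satisfy $\dv u\equiv N\mf a$ and $u\in\mathcal N_v(d_j)$ for all $v\in T$. With one call of $\Split_{j-1}$, one call of $\Gen_{j-1}$ and polynomial additional time one finds $x\in E^*$ and $\mf a'\in\Div E$ such that
\[
 \mf a\equiv\dv x+(\sigma-1)\mf a',\qquad Nx\in uk^{*p}.
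\]
\end{lem}

\begin{proof}
At an inert prime $v\notin T$ the valuation of $u$ is divisible by $p$. So $u$ is a local norm everywhere, the symbol $(d_j,u)$ is split, and $\Split_{j-1}$ gives $y\in E^*$ with $Ny=u$. Write $\dv u=N\mf a+p\mf b$ with $\mf b\in\Div k$. Then $\mf a+\mf b-\dv y$ has norm zero, and we write it as $(\sigma-1)\mf a'$. We take $x=y/\Gen_{j-1}(\mf b)$.
\end{proof}

\vskip0.3cm
\noindent
\begin{tabular}{ll}
{\sc Algorithm:} & $\Gen_j$\\
{\sc Input:} & $\mf a\in\Div E$, given as an ideal.\\
{\sc Output:} & $x\in E^*$ with $\dv x\equiv\mf a$.
\end{tabular}
\begin{enumerate}
\item By Lemma~\ref{le:redIdeal}(i), find $y$ such that $\mf a_0=\mf a+\dv y$ is small.
\item For $i=0,\dots,p-1$ do the following. Put $u_i=\Gen_{j-1}(N\mf a_i)$. Find $s_i\in U(k)$ with $u_is_i\in\mathcal N_v(d_j)$ for all $v\in T$. By Lemma~\ref{le:step} with $u=u_is_i$, write $\mf a_i\equiv\dv x_i+(\sigma-1)\mf a_{i+1}$.
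\item Put $x'=\prod_{i=0}^{p-1}x_i^{(\sigma-1)^i}$ and reduce it by Lemma~\ref{le:redIdeal}(ii).
\item Return $x'/y$.
\end{enumerate}
\vskip0.3cm

The element $s_i$ is found by solving a linear system over $\FF_p$ for the exponents of the stored generators. The system is solvable: by Lemma~\ref{le:onto} there is $z\in E^*$ with $\dv z\equiv\mf a_i$, and $Nz/u_i$ is a solution. By~(\ref{eq:nilp}) we have $\dv x'\equiv\mf a_0$, so the output is correct. In step (3) the ideal $\mf c$ of Lemma~\ref{le:redIdeal} is supported on $T$ and on $\mf a_0$. Hence the reduced element has size $\ell^{O(1)}$, with an exponent independent of $j$.

Next we compute $U(E)$. Let $W$ be the group of all $u\in U(k)$ with $u\in\mathcal N_v(d_j)$ for every $v\in T$. If $U(k)$ is given by $g$ generators, linear algebra gives at most $g$ generators $u$ of $W$. For each of them we apply Lemma~\ref{le:step} with $\mf a=0$ and put
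\[
 y_u=x\cdot\Gen_j(\mf a')^{\sigma-1}.
\]
Then $y_u\in U(E)$ and $Ny_u\in uk^{*p}$.

\begin{prop}\label{prop:U}
The group $U(E)$ is generated by the image of $U(k)$ and the conjugates of the elements $y_u$.
\end{prop}

\begin{proof}
Let $U'$ be the subgroup so generated, and put $t=\sigma-1$. Let $y\in E^*$ represent a class in $U(E)$. Then $Ny\in W$. After dividing $y$ by a product of the $y_u$ we may assume that $Ny=w^p$ with $w\in k^*$. By Hilbert's Theorem~90, $y=wx^t$ for some $x\in E^*$, and therefore
\[
 t\dv x\equiv-\dv w.
\]
Modulo $p$, the divisors above a split prime form a free module of rank one over $\FF_p[t]/(t^p)$, and those coming from $k$ are the multiples of $t^{p-1}$. So above the split primes $\dv x$ is a multiple of $t^{p-2}$ modulo $p$. The inert primes belong to $\Div k$. By Lemma~\ref{le:onto} for $E$ and for $k$ we can thus write
\[
 x=x_1^{t^{p-2}}w_1s,\qquad x_1\in E^*,\quad w_1\in k^*,\quad s\in U(E).
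\]
Now~(\ref{eq:nilp}) gives $y=wN(x_1)\,s^t$ modulo $p$-th powers. The divisor of $wN(x_1)$ is divisible by $p$ in $\Div E$, hence also in $\Div k$. We have shown that $U(E)=U'\cdot U(E)^t$. Since $U'$ is stable under $\sigma$ and $t^p=0$, it follows that $U(E)=U'$.
\end{proof}

We reduce these generators by Lemma~\ref{le:redIdeal}(ii) and store them. Their number grows by a factor of at most $p+1$ at each level, and $(p+1)^h=\ell^{O(1)}$. So the lists have size $\ell^{O(1)}$ uniformly in $j$.

\section{Cyclic algebras with a given subfield}

In this section $k=F_j$, and level $j$ has been constructed. We say that a task is {\em easy} if it takes a bounded number of calls of $\Split_j$ and $\Gen_j$ and a bounded number of further polynomial time steps.

\begin{lem}\label{le:slot}
Let $a,b,c\in k^*$, and let $\Sigma$ be the set of primes with $(a,b)_v\ne1$. Suppose that $a$, $c$ and $\Sigma$ are small, and that $c\notin k_v^{*p}$ for all $v\in\Sigma$. Then it is easy to find $e\in k^*$ with $(a,b)\approx(c,e)$.
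\end{lem}

Note that $b$ and $e$ need not be small.

\begin{proof}
Assume first that $a$ and $c$ are linearly independent in $k_v^*/k_v^{*p}$ for every $v\in\Sigma$. We look for $e\in k^*$ with
\begin{equation}\label{eq:slot}
 (a,e)_v=(c,e)_v=(a,b)_v
\end{equation}
at all primes $v$. This is the condition $e\in b\,\mathcal N_v(a)\cap\mathcal N_v(a/c)$. For $v\in\Sigma$ it has a local solution $e_v$, because the Hilbert symbol is nondegenerate. We compute these solutions, and let $\varepsilon$ be the id\`ele with components $e_v$ on $\Sigma$ and $1$ elsewhere.

Let $S$ consist of $\Sigma$ and of the primes at which $p$, $a$ or $c$ is not a unit. This set is small. Let $k_S$ be the maximal abelian extension of exponent $p$ unramified outside $S$. It contains $L=k(\sqrt[p]a,\sqrt[p]c)$. If $J$ is the id\`ele group, the Artin map gives
\[
 J\Big/\Bigl(k^*J^p\prod_{v\notin S}\mathcal O_v^*\Bigr)\cong\Gal(k_S|k).
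\]
The image of $\varepsilon$ fixes $\sqrt[p]a$ and $\sqrt[p]c$, since
\[
 \prod_{v\in\Sigma}(a,e_v)_v=\prod_{v\in\Sigma}(c,e_v)_v=\prod_v(a,b)_v=1.
\]
Let $T_L$ be the set of primes in $T\setminus S$ which split completely in $L$. Their Frobenius elements generate $\Gal(k_S|L)$. Otherwise they would all be trivial on a field $M$ with $L\subset M\subseteq k_S$ and $[M:L]=p$, which contradicts~($\ast$) for a nontrivial element of $\Gal(M|L)$.

Therefore $\varepsilon$, multiplied by an id\`ele supported on $T_L$, lies in the kernel of the Artin map. This means that there is $e\in k^*$ which equals $\varepsilon$ up to $p$-th powers at the primes in $S$, and whose valuations outside $S\cup T_L$ are divisible by $p$. It satisfies~(\ref{eq:slot}) on $S$ by construction. On $T_L$ it does so because $a$ and $c$ are local $p$-th powers. At the other primes all three symbols are trivial as well.

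To compute such an element, put
\[
 e_0=\Gen_j\Bigl(\sum_{v\in\Sigma\setminus T}v(e_v)\,v\Bigr).
\]
We have just proved that there is a solution of~(\ref{eq:slot}) of the form $e=e_0s$ with $s\in U(k)$. Every element of this form satisfies~(\ref{eq:slot}) outside $S\cup T$. The conditions on $S\cup T$ are a linear system over $\FF_p$ for the exponents of the stored generators, and we solve it. Now $(a,b/e)$ and $(a/c,e)$ are split. Two calls of $\Split_j$ and Corollary~\ref{cor:formulas}(i) give $(a,b)\approx(a,e)\approx(c,e)$.

In the general case, $a$ and $c$ are nontrivial in $k_v^*/k_v^{*p}$ for $v\in\Sigma$, and this space is not the union of two lines. By the Chinese remainder theorem we find a small $c'$ which at every $v\in\Sigma$ is independent of $a$ and also independent of $c$. We apply the first part twice, passing from $a$ to $c'$ and from $c'$ to $c$. The set $\Sigma$ is the same both times.
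\end{proof}

\begin{prop}\label{prop:cyclic}
Let $D$ be a small algebra over $k$ of bounded degree $p^m$, and let $d\in k^*$ be small and such that $k(\sqrt[p]d)$ splits $D$. Then it is easy to find $b\in k^*$ with $D\approx(d,b)$. In particular, for $d=1$: if $D$ is split, it is easy to trivialize it.
\end{prop}

\begin{proof}
Suppose first that a trivialization of $D^{\otimes p}$ is known. We make it small by Lemma~\ref{le:redModule}. Corollary~\ref{cor:formulas}(iii) gives $D\approx\bigotimes_i(a_i,b_i)$ with boundedly many small $a_i,b_i$. The set $\Sigma$ of primes at which some $(a_i,b_i)_v$ is nontrivial is small. Choose a small $c$ with $v(c)=1$ for all $v\in\Sigma$. Lemma~\ref{le:slot} gives $(a_i,b_i)\approx(c,e_i)$, so
\[
 D\approx(c,e),\qquad e=\prod_ie_i.
\]
The primes with $(c,e)_v\ne1$ belong to $\Sigma$. At these primes $d$ is not a $p$-th power, because $k(\sqrt[p]d)$ splits $D$. Another application of Lemma~\ref{le:slot} gives $(c,e)\approx(d,b)$.

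In general $D^{\otimes p}$ is split, since $D$ has a splitting field of degree dividing $p$. A trivialization of $D^{\otimes p^m}$ is known by Corollary~\ref{cor:formulas}(ii). Using the first part with $d=1$, we successively trivialize $D^{\otimes p^{m-1}},\dots,D^{\otimes p}$. Then the first part applies to $D$.
\end{proof}

\section{The descent}

Let again $E=F_j$, $k=F_{j-1}$ and $\Gal(E|k)=\langle\sigma\rangle$.

\vskip0.3cm
\noindent
\begin{tabular}{ll}
{\sc Algorithm:} & $\Split_j$\\
{\sc Input:} & $B$ -- an algebra isomorphic to $M_p(E)$.\\
{\sc Output:} & a trivialization of $B$.
\end{tabular}
\begin{enumerate}
\item Apply Lemma~\ref{le:redAlgebra}. If it gives a trivialization, return it. Otherwise let $B_0$ be the small algebra isomorphic to $B$ which it gives.
\item Put $B_{i+1}={}^\sigma B_i\otimes B_i^{\op}$ for $i=0,\dots,p-1$, and trivialize $B_p$.
\item For $i=p-1,\dots,0$ do the following. From the trivialization of $B_{i+1}$, construct $D$ over $k$ with $D_E\approx B_i$ by Lemma~\ref{le:descent}. Find $D\approx(d_j,b)$ by Proposition~\ref{prop:cyclic} at level $j-1$. Deduce $B_i\approx(d_j,b)_E\approx E$, and reduce this trivialization by Lemma~\ref{le:redModule}.
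\item Return the trivialization of $B_0$, expressed in the given basis of $B$.
\end{enumerate}
\vskip0.3cm

In step (2), $B_p$ is a tensor product of conjugates of $B_0$ and of their opposite algebras. The number of factors ${}^{\sigma^i}B_0$ minus the number of their opposites is the coefficient of $\sigma^i$ in $(\sigma-1)^p\in\Z[\Gal(E|k)]$. It is divisible by $p$ by~(\ref{eq:nilp}), so Corollary~\ref{cor:formulas}(ii) trivializes $B_p$.

In step (3), a trivialization of $B_{i+1}$ is the same as ${}^\sigma B_i\approx B_i$. It is small, and therefore $D$ is small. The degree of $D$ is a bounded power of $p$, and $E$ splits $D$ because $B_i$ is split. So Proposition~\ref{prop:cyclic} applies. Finally $(d_j,b)_E\approx E$, because $d_j$ is a $p$-th power in $E$.

\begin{prop}\label{prop:time}
All levels are constructed in time $\ell^{O(1)}$. On an input of size $s$, the procedures $\Split_j$ and $\Gen_j$ run in time $(s+\ell)^{O(1)}$, uniformly in $j$.
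\end{prop}

\begin{proof}
Both procedures have the same shape. Step (1) replaces the input by a small object. Steps (2) and (3), which we call the {\em core}, solve the problem for this object. They end with a reduction, after which the solution has size $\ell^{O(1)}$ whatever was returned from the lower levels. Step (4) transforms the solution back. So the size of the output, and the time spent outside the core, are at most $(s+\ell)^{c_1}$ with $c_1$ independent of $j$.

The core starts from small data and the stored list for $U(F_{j-1})$. It consists of a bounded number of polynomial time steps and of at most $R$ calls at level $j-1$, where $R\ge2$ is bounded. By the bound for the outputs, all objects in the core have size at most $\ell^{c_2}$, with $c_2$ independent of $j$. If $t_j$ is the maximal time taken by a core at level $j$, we get
\[
 t_j\le Rt_{j-1}+\ell^{c_3},\qquad t_0\le\ell^{c_3},
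\]
with $c_3$ independent of $j$. Hence $t_j\le R^{h+1}\ell^{c_3}=\ell^{O(1)}$, because $h=O(\log\ell)$.

The procedures at level $j$ use only the lists of lower levels. So we can compute the lists in the order $j=0,1,\dots,h$ by Proposition~\ref{prop:U}. Each list is computed once, with $\ell^{O(1)}$ calls on inputs of size $\ell^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $A_F$ is small. By Proposition~\ref{prop:cyclic} at level $h$ and Proposition~\ref{prop:time}, we find a trivialization $V$ of it in polynomial time. It is an $A$-module of dimension $n[F:K]$ over $K$. If $[F:K]$ is prime to $p$, we apply Lemma~\ref{le:gcd} to the modules $V$ and $A$ and are done.

There remains the case $p=2$, $F=K(\sqrt{-1})\ne K$. Let $\sigma$ and $N$ now refer to $F|K$. The algebra $Q=\End_A(V)$ is isomorphic to $M_2(K)$ and contains $F$. By linear algebra we find a nonzero element which anticommutes with $\sqrt{-1}$, and so write $Q=(-1,b)$. It suffices to solve $Nx=b$, because the image in $V$ of a primitive idempotent of $Q$ trivializes $A$.

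By factoring $b$ we find $\mf a\in\Div F$ with $N\mf a=\dv b$. If $x$ is any solution, then $\dv x-\mf a=(\sigma-1)\mf a'$ for some $\mf a'$. By Lemma~\ref{le:onto} there is $z$ with $\dv z\equiv\mf a'$, and $x/z^{\sigma-1}$ is a solution whose divisor is congruent to $\mf a$. Put $x_0=\Gen_h(\mf a)$. It follows that there is $s\in U(F)$ such that
\[
 u=b/N(x_0s)
\]
is a square at all primes of $K$ in $T$, and we find such an $s$ by linear algebra. The valuations of $u$ outside $T$ are even. So $K(\sqrt u)|K$ is unramified at all primes, and all primes in $T$ split in it. By~($\ast$), $u$ is a square in $K$. Then $x=x_0s\sqrt u$ solves the norm equation.
\end{proof}

If the algebra is known to split over a tower, its degree need not be bounded.

\begin{cor}\label{cor:large}
Fix $p$ and $k_0$. Given an admissible field $K$, a split algebra $A$ of arbitrary degree $n$ over $K$, a $p$-tower $L|K$ and a trivialization of $A_L$, one trivializes $A$ in polynomial time. This applies when $L$ is given as a subfield of $A$ of degree $n$ over $K$. In particular, a solvable norm equation for a cyclic extension $L|K$ of any $p$-power degree is solved in polynomial time.
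\end{cor}

\begin{proof}
We compute a chain $K=L_0\subset\dots\subset L_r=L$ of cyclic extensions of degree $p$ as in Section~\ref{se:tower}. All $L_i$ are admissible. A trivialization $V$ of $A_{L_i}$ is a module of dimension $pn$ for $A_{L_{i-1}}$, and its endomorphism algebra is isomorphic to $M_p(L_{i-1})$. Theorem~\ref{thm:main} for degree $p$ gives a primitive idempotent, whose image trivializes $A_{L_{i-1}}$. We reduce this trivialization by Lemma~\ref{le:redModule} and continue.

If $L\subset A$ has degree $n$, then $A$ with $L$ acting from the right trivializes $A_L$. For the norm equation we take the corresponding cyclic algebra, as in Section~\ref{se:csa}.
\end{proof}

\chapter{Other degrees and other fields}\label{ch:other}

Theorem~\ref{thm:main} restricts both the degree of the algebra and the field. In this chapter we show what we can prove when either restriction is dropped.

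\section{Algebras of large degree over the rationals}

Let $A\cong M_n(\Q)$ with $n\ge2$ arbitrary. We begin as in~\cite{IRS}, computing a maximal order $\Lambda$ and an embedding $A\to M_n(\R)$. These steps take polynomial time also for unbounded $n$. Then
\[
 \Lambda=\End(\Gamma)=\Gamma\otimes\Gamma^*
\]
for an unknown lattice $\Gamma\subset\R^n$ with dual $\Gamma^*$. We need an element of rank one, since it generates a left ideal of dimension $n$. Instead of searching in $\Lambda$, we guess the direction of a shortest vector of $\Gamma$, which is a search in dimension $n$ only.

Matrices carry the Frobenius norm, and $\lambda_1$ denotes the length of a shortest nonzero vector. The first lemma is due to Kitaoka (\cite{Kit}, \S7.1) and is also used in~\cite{ILR}.

\begin{lem}\label{le:tensor}
If $\Gamma_1$ and $\Gamma_2$ are lattices of rank at most $n$, then $\lambda_1(\Gamma_1\otimes\Gamma_2)\ge\lambda_1(\Gamma_1)\lambda_1(\Gamma_2)/\sqrt n$.
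\end{lem}

\begin{proof}
An element of rank $r\ge1$ has the form $x=\sum_{i=1}^ry_i\otimes z_i$ with independent $y_i\in\Gamma_1$ and independent $z_i\in\Gamma_2$. The product of its nonzero singular values is the product of the covolumes of $\sum\Z y_i$ and $\sum\Z z_i$. By Minkowski's theorem this is at least $(\lambda_1(\Gamma_1)\lambda_1(\Gamma_2)/r)^r$. The inequality of the arithmetic and geometric means gives $\|x\|\ge\lambda_1(\Gamma_1)\lambda_1(\Gamma_2)/\sqrt r$.
\end{proof}

Let $\gamma\ge1$ and $\varepsilon=1/(9\gamma\sqrt n)$. For a unit vector $u\in\R^n$, let $g_u$ be the linear map which multiplies $u$ by $\varepsilon$ and is the identity on $u^\perp$.

\begin{lem}\label{le:guess}
Let $v$ be a shortest nonzero vector of $\Gamma$, and suppose that $\bigl\|u-v/\|v\|\bigr\|\le\varepsilon$. Then every nonzero $x\in\Lambda$ with $\|g_ux\|\le\gamma\lambda_1(g_u\Lambda)$ has rank one.
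\end{lem}

\begin{proof}
Let $w$ be a shortest nonzero vector of $\Gamma^*$. We have $\|g_uv\|\le2\varepsilon\|v\|$ and $v\otimes w\in\Lambda$, so
\[
 \|g_ux\|\le2\gamma\varepsilon\|v\|\,\|w\|<\frac{\|v\|\,\|w\|}{4\sqrt n}.
\]
Let $P$ be the orthogonal projection onto $v^\perp$. Then $\|Pu\|\le\varepsilon$. For $z=tu+z'$ with $z'\perp u$ this gives $\|Pz\|\le\varepsilon|t|+\|z'\|\le2\|g_uz\|$. Hence
\[
 \|Px\|<\frac{\|v\|\,\|w\|}{2\sqrt n}.
\]
A nonzero vector of the lattice $P\Gamma$ has a preimage in $\Gamma$ whose component along $v$ has length at most $\|v\|/2$. Since $v$ is shortest, $\lambda_1(P\Gamma)\ge\|v\|/2$. As $Px\in P\Gamma\otimes\Gamma^*$, Lemma~\ref{le:tensor} forces $Px=0$. So the image of $x$ is $\R v$.
\end{proof}

\begin{thm}\label{thm:Q}
There is an ff-algorithm which trivializes an algebra $A\cong M_n(\Q)$ of size $\ell$ in time $\exp\bigl(O(n^{3/2}\sqrt{\log n})\bigr)\,\ell^{O(1)}$, with absolute implied constants.
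\end{thm}

\begin{proof}
In a lattice of rank $m$, and for $2\le\beta\le m$, a nonzero vector of length at most $\beta^{O(m/\beta)}\lambda_1$ can be found deterministically in time $2^{O(\beta)}$ times a polynomial. This is slide reduction~\cite{GN} combined with the shortest vector algorithm of~\cite{MV}. If $\beta\nmid m$, one first adds long orthogonal vectors to the lattice.

We use it for $m=n^2$ and call the resulting factor $\gamma$, including the loss from a rational approximation of the form. By normalizing the points of a grid we obtain $O(\sqrt n/\varepsilon)^n$ unit vectors $u$ such that every unit vector is within distance $\varepsilon$ of one of them. For each $u$ we compute a short vector $g_ux$ of $g_u\Lambda$, and test in exact arithmetic whether $Ax$ has dimension $n$. By Lemma~\ref{le:guess} one of the tests succeeds. The time is
\[
 \exp O\Bigl(\beta+\frac{n^3\log\beta}{\beta}+n\log n\Bigr)\cdot\ell^{O(1)},
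\]
and we take $\beta=\lceil n^{3/2}\sqrt{\log n}\,\rceil$.
\end{proof}

\section{Extensions which are not towers}

In the descent of the previous chapter, arithmetic was used to control sizes and to choose auxiliary elements for which certain algebras are split. The rest is an algebraic argument, showing that if all algebras over the ground field are split, then so are all algebras of $p$-power degree over a $p$-tower. We now show that this implication fails for every other extension, for example for conics over a cubic field. That it can fail was observed by Auslander (see~\cite{Ser}, Chapter~II, \S3.1). The proof uses the standard construction of iterated generic splitting fields.

\begin{thm}\label{thm:limit}
For an extension $K|k$ of number fields with $\zeta\in k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K|k$ is a $p$-tower;
\item[(ii)] whenever $k$ is algebraically closed in a field $\Phi$ with $\Br\Phi=0$, all symbols over the field $K\otimes_k\Phi$ are split.
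\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): It is enough to show that if $\Br\Phi'$ has no element of order $p$ and $\Phi''|\Phi'$ is cyclic of degree $p$, then $\Br\Phi''$ has none. If it had one, then by~(\ref{eq:nilp}) it would have one fixed by the Galois group. This class contains an algebra of $p$-power degree. By Lemma~\ref{le:descent} it comes from an algebra of $p$-power degree over $\Phi'$, and such an algebra is split.

(ii)$\Rightarrow$(i): Let $E$ be the normal closure of $K|k$, let $G=\Gal(E|k)$, and let $\omega_1,\dots,\omega_r$ be a basis of $K$ over $k$. With indeterminates $x_i,y_i$ put
\[
 \Phi_0=k(x_1,\dots,x_r,y_1,\dots,y_r),\qquad a=\sum_ix_i\omega_i,\qquad b=\sum_iy_i\omega_i.
\]
As $\tau$ runs through the $k$-embeddings of $K$ into $E$, the $2r$ elements $\tau a,\tau b$ are independent variables over $E$. Taking residues along $\tau a=0$, we see that the symbols $(\tau a,\tau b)$ are linearly independent over $\FF_p$ in $\Br(E\otimes\Phi_0)$. They span a permutation module $P$ on which $G$ acts faithfully.

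We choose a chain $\Phi_0\subset\Phi_1\subset\cdots$ in which $\Phi_{i+1}$ is the function field of the Severi--Brauer variety of an algebra $A_i$ over $\Phi_i$. These fields are countable, so we can arrange that every algebra over any of them is eventually split. Their union $\Phi$ has $\Br\Phi=0$, and $k$ is algebraically closed in it.

Let $P_i$ be the kernel of $P\to\Br(E\otimes\Phi_i)$, so $P_0=0$. By Amitsur's theorem (\cite{GS}, \S5.4), the kernel of $\Br(E\otimes\Phi_i)\to\Br(E\otimes\Phi_{i+1})$ is generated by the class of $A_i$, which is fixed by $G$. So $G$ acts trivially on $P_{i+1}/P_i$. By (ii), the symbol $(a,b)$ splits over some $K\otimes\Phi_i$, and then $P_i=P$. Thus $G$ acts faithfully and unipotently on an $\FF_p$-space. Hence it is a $p$-group.
\end{proof}

This limits the method, but it is not a lower bound for arbitrary algorithms. It remains open whether conics over all cubic fields, or algebras of unbounded degree over $\Q$, can be treated in classical polynomial time with factoring oracles.

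\end{document}
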